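\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\op{\mathtt{[}}
\newcommand\cl{\mathtt{]}}
\newcommand\tok{{\bullet}}
\newcommand\Lt{L^{\bullet}}
\newcommand\CYREACH[1]{\mathrm{CYREACH}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Brackets and Timers:\\ Short Proofs for Convergent and Freezing Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ollinger and Theyssier proved that a one-dimensional cellular automaton in which every orbit converges can take a computable configuration to an uncomputable limit, although no bounded-change automaton can. We give a short, self-contained proof. The automaton has radius~$1$ and $25$ states, and all it does is match brackets. We also give a short proof of their theorem that cylinder reachability can be undecidable for a one-dimensional freezing automaton, using only a one-way neighborhood. In both proofs the computation is written in the initial configuration, which leaves the automaton very little to do.
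\end{abstract}

\section{Introduction and Formal Setting}

A cellular automaton (CA) is \emph{convergent} if, from any initial configuration, each cell eventually stops changing. Many models of growth and propagation converge for a simple reason: they are \emph{freezing} (states only decrease) or at least \emph{bounded-change} (the number of changes of a cell is uniformly bounded). Bounded-change CA were studied as language recognizers by Vollmar~\cite{Vollmar}, and freezing CA were introduced as a class in~\cite{GOT}. The tutorial~\cite{Tutorial} describes the wider subject.

Ollinger and Theyssier~\cite{OT} compared the computational power of the three classes, and put forward three results in dimension~1. Freezing CA can already be universal in the sense of~\cite{DKB}. Bounded-change CA always have computable limits on computable configurations. Convergent CA need not. The last result \cite[Theorem~9]{OT} separates the two larger classes and has the most elaborate proof, and we know of no other proof of it. The automaton simulates all Turing machines in a drifting zone, and reports each halting event at a prescribed cell by sending a unary address along a folded conveyor belt. It has four layers, a head with eight modes, and a list of consistency checks that trigger a spreading error state. Convergence from arbitrary configurations is then established by two case analyses.

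Our main contribution is a proof of this theorem (Theorem~\ref{thm:main}) with no simulation of arbitrary machines, no addresses and no error state. It rests on two observations. First, the set of unmatched brackets in a computable infinite word can be undecidable. Second, a three-state Turing machine can match brackets while paying a toll at every opening bracket it has already used, and the toll prevents it from returning to a cell infinitely often, whatever the tape. We also shorten the proof of universality \cite[Theorem~5]{OT}, with a freezing CA that only counts down timers (Theorem~\ref{thm:reach}). The result on bounded-change CA \cite[Theorem~8]{OT} already has a short proof, due to G.~Richard, which we recall so that the separation is complete (Theorem~\ref{thm:bounded}). The other results of~\cite{OT} are not discussed here.

Several ingredients are borrowed. The undecidability of unmatched brackets is a form of Dekker's deficiency set argument~\cite{Dekker}. Isolating Turing heads by arrows is standard (see for instance~\cite{KO}). The idea of forcing convergence through a single head and a finite allowance of crossings is from~\cite{OT}. Our tokens are a bare form of the passage counters used there, and also resemble the cookies of excited walks~\cite{KZ}. Storing halting information in a computable configuration appears in~\cite{OT} in dimension~2. For universality, the encoding of counters by delays comes from~\cite{GOT}, and closely related undecidability results for one-way language recognizers are in~\cite{KM,CGR}. No result of these papers is assumed. The only outside results we use are the existence of an undecidable recursively enumerable (r.e.) set and, in Section~\ref{sec:univ} only, the universality of counter machines.

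\paragraph{Organization of the paper.}
Section~\ref{sec:defs} defines the three classes and explains how to obtain convergent CA from Turing machines. Section~\ref{sec:limits} treats limits and proves the main theorem. Section~\ref{sec:univ} treats universality and is independent of Section~\ref{sec:limits}. Section~\ref{sec:recap} compares the constructions with the original ones.

\paragraph{Formal setting.}
All CA are one-dimensional. Given a finite set $Q$ of states, a \emph{configuration} is a map $c:\Z\to Q$, written $z\mapsto c_z$. It is \emph{computable} if this map is. A CA of \emph{radius} $r$ is a map $F:Q^\Z\to Q^\Z$ such that $F(c)_z$ is a fixed function of $(c_{z-r},\dots,c_{z+r})$. It is \emph{one-way} if $F(c)_z$ is a fixed function of $(c_{z-1},c_z)$. A pattern $u\in Q^{\{-n,\dots,n\}}$ defines the \emph{cylinder} $[u]$ of all configurations that extend it.

Our Turing machines work on a bi-infinite tape with arbitrary content. At each step the machine either halts, or writes a symbol, updates its state and moves by exactly one cell.

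\section{Main Definitions, with an Example}
\label{sec:defs}

\begin{definition}
A CA $F$ is
\begin{itemize}
\item \emph{freezing} if $Q$ has a partial order such that $F(c)_z\le c_z$ for all $c$ and $z$;
\item \emph{bounded-change} if there is $k$ such that no cell changes state more than $k$ times in any orbit;
\item \emph{convergent} if in every orbit each cell changes state finitely many times. The limit of the orbit of $c$ is then denoted by $F^\omega(c)$.
\end{itemize}
\end{definition}

Each property implies the next. Our source of convergent CA is the following class of machines.

\begin{definition}
A Turing machine is \emph{transient} if each of its runs, from any tape, position and state, visits each cell finitely many times.
\end{definition}

\begin{example}[Arrow construction]
\label{ex:arrows}
Let $M$ be a Turing machine with tape alphabet $\Sigma$ and state set $S$. The CA $F_M$ has state set $\Sigma\times(S\cup\{\leftarrow,\rightarrow\})$, so each cell holds a tape symbol and either a \emph{head} or an \emph{arrow}. A head performs its next transition of $M$ provided that the cell it would move to holds an arrow pointing at it. It then leaves behind an arrow pointing to its new position. A head that has halted, or for which this condition fails, does nothing. There are no other changes.

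An arrow admits a head from one side only, so this defines a CA of radius~$1$. If there is a single head and all arrows point towards it, then $F_M$ runs $M$ step by step.
\end{example}

\begin{lemma}
\label{lem:arrows}
If $M$ is transient, then $F_M$ is convergent.
\end{lemma}

\begin{proof}
In any orbit, call the interval of cells visited so far by a head its \emph{territory}. By induction on time, territories are disjoint and all arrows in a territory point towards its head. Indeed, a moving head preserves the property of the arrows, and two heads never enter a cell simultaneously. Moreover, another head could enter a territory only through an end cell, which holds either the owner or an arrow pointing inwards, and so refuses it.

Each cell is therefore visited by at most one head, whose moves form an initial segment of a run of $M$ on the initial tape. A cell changes only when this head enters or leaves it, which happens finitely often.
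\end{proof}

\section{Computability of Limits}
\label{sec:limits}

\subsection{Convergent CA}

Consider a head that moves right to the first closing bracket, erases it, moves left to the nearest opening bracket, crosses it out, and starts again. This machine is not transient: on $\cdots\op\,\op\,\op\,\cl\,\cl\,\cl\cdots$ it oscillates forever. We repair it by turning each crossed-out bracket into a \emph{gate}~$\#$. To pass a gate leftwards, the head must spend a \emph{token}~$\tok$ picked up from the tape, and it can carry only one token at a time.

\paragraph{The machine.}
The machine $M$ has tape alphabet $\{0,\tok,\op,\cl,\#\}$ and three states: $R$ (moving right), $L$ (moving left with no token) and $\Lt$ (moving left with a token). The table gives the symbol written and the new state, and a dot means that both are unchanged. The head then moves right if its new state is $R$, and left otherwise.
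\[
\begin{array}{c|ccccc}
 & 0 & \tok & \op & \cl & \# \\ \hline
R   & \cdot & \cdot   & \cdot  & 0,\,L & \cdot \\
L   & \cdot & 0,\,\Lt & \#,\,R & \cdot & \text{halt} \\
\Lt & \cdot & \cdot   & \#,\,R & \cdot & \#,\,L
\end{array}
\]
Gates are never erased and tokens are never created. For example, starting at the left in state $R$, two successive leftward trips transform the following tape as shown.
\[
\begin{array}{cccccccccc}
\op&\tok&\op&\tok&\tok&\cl&\tok&\tok&\tok&\cl\\
\op&\tok&\#&\tok&0&0&\tok&\tok&\tok&\cl\\
\#&0&\#&\tok&0&0&\tok&\tok&0&0
\end{array}
\]

\begin{lemma}
\label{lem:transient}
$M$ is transient.
\end{lemma}

\begin{proof}
Suppose that a run visits cell $z$ infinitely often. Strictly between any visit to $z$ and the next but one, the head turns from left to right at some cell $\le z$, namely where it is leftmost. Each such turn replaces an opening bracket by a gate, so these infinitely many turns occur at distinct cells. Hence the head goes arbitrarily far to the left, and from some time on there are two gates at cells $x<y\le z$.

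Since the head keeps returning to $z$, it travels from $y$ to $x-1$ infinitely often. On each such passage it leaves $y$ for the last time in state $L$, and it needs state $\Lt$ to pass $x$. So it erases a token between $x$ and $y$. This can happen only finitely many times, a contradiction.
\end{proof}

\paragraph{The word.}
Let $\kappa_0,\kappa_1,\dots$ be a computable enumeration, without repetition, of an undecidable r.e.\ set $K\subseteq\N$. Let $h:\N\to\N$ be the walk that starts at $h(0)=0$ and goes by steps $\pm1$ straight to $\kappa_0$, then straight to $\kappa_1$, and so on. The $\kappa_s$ are distinct, so $h$ tends to infinity, and the walk completes its trip to $\kappa_s$ at a time $\ge s$. Define a computable word $w_1w_2\cdots$ by
\[
w_i=\begin{cases}\op&\text{if }h(i)=h(i-1)+1,\\ \cl&\text{if }h(i)=h(i-1)-1.\end{cases}
\]
Match brackets in the usual way. Since $h\ge0$, every closing bracket has a partner. An opening bracket $w_i$ is matched when the walk next drops below $h(i)$, so the set of unmatched brackets is
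\[
U=\{\,i\ge1 : w_i=\op\ \text{ and }\ h(j)\ge h(i)\text{ for all }j\ge i\,\}.
\]

\begin{lemma}
\label{lem:word}
$U$ is undecidable.
\end{lemma}

\begin{proof}
We decide $K$ using $U$. Given $n$, search for $i\in U$ with $h(i)>n$. There is one: the step that follows the last visit of the walk to $n$. From time $i$ on the walk stays above $n$, so $\kappa_s>n$ for all $s\ge i$. Thus $n\in K$ if and only if $n\in\{\kappa_0,\dots,\kappa_{i-1}\}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 9]{OT}}]
\label{thm:main}
Some one-dimensional convergent CA $F$ has an uncomputable limit $F^\omega(c)$ on a computable configuration $c$. One can take $F$ of radius $1$ with $25$ states.
\end{theorem}

\begin{proof}
Take $F=F_M$, which is convergent by Lemmas~\ref{lem:arrows} and~\ref{lem:transient}. Let $c$ carry the tape
\[
\cdots\,0\,0\,0\ \ w_1\,\tok\ \ w_2\,\tok\tok\ \ w_3\,\tok\tok\tok\ \ \cdots
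\]
in which $w_i$ is at cell $p(i)=i(i+1)/2$ and is followed by a block of $i$ tokens. Put a single head at cell $0$ in state $R$, and let all arrows point towards it. This configuration is computable.

As long as it does not halt, the head repeatedly erases the first remaining closing bracket and makes a leftward trip to the nearest remaining opening bracket. That bracket is the partner of the erased one, and it becomes a gate.

We check that the head never halts. Suppose that a leftward trip arrives at a gate in cell $p(i)$, having just crossed the $i$th block. Every trip that crosses this block takes at most one token from it, and is bound for its own opening bracket among $w_1,\dots,w_i$. So at most $i-1$ earlier trips have crossed the block, and it still contained a token when the present trip entered it. The head therefore reaches the gate in state $\Lt$ and passes.

It follows that all closing brackets are processed, and that $F^\omega(c)$ has the symbol $\op$ at cell $p(i)$ exactly when $i\in U$. By Lemma~\ref{lem:word}, $F^\omega(c)$ is uncomputable.
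\end{proof}

\begin{remark}
The automaton does not depend on $K$, and the proof computes $K$ from $F^\omega(c)$. In particular the limit can compute the halting problem. Our reduction is a Turing reduction, whereas the construction of~\cite{OT} stores each answer in a prescribed cell.
\end{remark}

\subsection{Bounded-change CA}

The automaton above cannot be replaced by a bounded-change one. The following argument is Richard's, as reported in~\cite{OT}.

\begin{theorem}[{\cite[Theorem 8]{OT}}]
\label{thm:bounded}
If $F$ is a one-dimensional bounded-change CA and $c$ is computable, then so is $F^\omega(c)$.
\end{theorem}

\begin{proof}
By grouping cells we may assume that the radius is $1$. Let $\lambda(z)$ be the number of changes of cell $z$ in the orbit of $c$, and let $\lambda^\pm=\limsup_{z\to\pm\infty}\lambda(z)$. Choose $N$ such that $\lambda(z)\le\lambda^-$ for $z\le -N$ and $\lambda(z)\le\lambda^+$ for $z\ge N$. These three integers are constants of the algorithm.

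Given $z$, search for $x\le\min(z,-N)$, $y\ge\max(z,N)$ and $t$ such that, by time $t$, cell $x$ has changed $\lambda^-$ times and cell $y$ has changed $\lambda^+$ times, and such that $F^{t+1}(c)$ and $F^t(c)$ agree on $\{x,\dots,y\}$. The search succeeds because both upper limits are attained infinitely often. Cells $x$ and $y$ never change after time $t$, hence neither do the cells between them, and $F^\omega(c)_z=F^t(c)_z$.
\end{proof}

\section{Universality of Freezing CA}
\label{sec:univ}

\begin{definition}
For a CA $G$, the problem $\CYREACH{G}$ asks, given patterns $u$ and $v$, whether $G^t(c)\in[v]$ for some $c\in[u]$ and $t\in\N$.
\end{definition}

Since $c$ is existentially quantified, it can spell out a whole run of a counter machine, one instruction per cell. The CA only has to check this run. If we place the \emph{end} of the run at the origin, no answer has to travel back.

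\subsection{Counter machines}

A \emph{counter machine} is a finite directed graph whose edges carry instructions on finitely many counters with values in $\N$. The instructions are $\mathsf{skip}$, $\mathsf{inc}_i$, $\mathsf{dec}_i$ (executable only if counter $i$ is positive) and $\mathsf{zero}_i$ (executable only if counter $i$ is zero). We write $\delta_i(e)\in\{-1,0,1\}$ for the effect of edge $e$ on counter $i$.

\begin{fact}[Minsky \cite{Minsky}]
For every r.e.\ set $K\subseteq\N$ there is a counter machine, with vertices $s$ and $s'$, such that $n\in K$ if and only if some path from $s$ to $s'$ is executable from the counter values $(n,0,\dots,0)$.
\end{fact}

Take such a machine for the halting set $K$, with counters $1,\dots,k-1$. Add a counter $k$, vertices $o,o',q,q'$, and six edges, the last three of which are named $g$, $d$ and $f$:
\[
o\xrightarrow{\mathsf{inc}_1}o'\xrightarrow{\mathsf{inc}_k}o,\qquad
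o\xrightarrow{\mathsf{skip}}s,\qquad
g:s'\xrightarrow{\mathsf{skip}}q,\qquad
d:q\xrightarrow{\mathsf{dec}_k}q,\qquad
f:q\xrightarrow{\mathsf{zero}_k}q'.
\]
A \emph{run} is a path from $o$ that is executable with all counters initially zero. Counter $k$ remembers the input chosen in the first loop, so
\begin{equation}
\label{eq:run}
n\in K\iff\text{some run ends with the word } g\,d^{\,n}f .
\end{equation}

\subsection{Checking a run with timers}

Let $E$ consist of the edges and a start symbol $\ast$, regarded as an edge that ends at $o$ and carries $\mathsf{skip}$. Put $\delta_0(e)=0$ for all $e$. The one-way CA $G$ has state set
\[
E\ \cup\ \bigl(E\times\{0,1,2,3\}^{k+1}\bigr)\ \cup\ \{\bot\}.
\]
In a state $(e,r)$, the entries $r_0,\dots,r_k$ are called \emph{timers}. Counter $i$ will be represented by the delay between the expiry of timer $0$ and that of timer $i$. A cell changes only as follows.
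\begin{enumerate}
\item The state $\ast$ becomes $(\ast,0,\dots,0)$.
\item A state $e\in E\setminus\{\ast\}$ becomes $(e,r)$ with $r_i=2+\delta_i(e)$ if the state of the left neighbor is an element of $E$ that ends where $e$ starts. Otherwise it becomes $\bot$.
\item Let the cell be in state $(e,r)$ and its left neighbor in state $(e',r')$. If $r_0=2$ and $r'_0=0$, the cell makes a \emph{test}: it becomes $\bot$ if $e$ carries $\mathsf{dec}_i$ and $r'_i=0$, or if $e$ carries $\mathsf{zero}_i$ and $r'_i>0$. In all other cases, each positive timer $r_i$ with $r'_i=0$ decreases by one.
\end{enumerate}
This CA is freezing for the order in which $\bot<(e,r)<e$ and states with the same $e$ are compared timer by timer.

\begin{lemma}
\label{lem:timers}
Let $c$ be any configuration with $c_z=e\in E\setminus\{\ast\}$. Cell $z$ reaches the state $(e,0,\dots,0)$ if and only if, for some $\ell\ge1$, we have $c_{z-\ell}=\ast$ and $c_{z-\ell+1}\cdots c_z$ is a run.
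\end{lemma}

\begin{proof}
Say that a cell \emph{fires} when its timer $0$ first equals $0$. If a cell that starts in $E\setminus\{\ast\}$ fires, then its left neighbor started with a compatible element of $E$ (rule~2) and fired strictly earlier (rule~3). Firing times cannot decrease forever. So either side of the equivalence implies that, after a translation, $z=\ell$ and $c_0\cdots c_\ell=\ast\,e_1\cdots e_\ell$ for a path $e_1\cdots e_\ell$ from $o$. We assume this from now on.

Put $a_i(j)=\delta_i(e_1)+\dots+\delta_i(e_j)$. We claim that if $e_1\cdots e_j$ is a run, then cell $j$ never becomes $\bot$, and its timer $i$ is zero exactly from time
\[
1+2j+a_i(j)
\]
on. For $j=0$ this is rule~1. Assume it for some $j<\ell$ such that $e_1\cdots e_j$ is a run. The timers of cell $j+1$ are set at time $1$. Since all $a_i(j)\ge0$ and $a_0(j)=0$, they keep their values until time $1+2j$, when the cell makes its first test. At that time $r'_i=0$ exactly when $a_i(j)=0$. So the cell becomes $\bot$ if and only if $e_{j+1}$ is not executable. If it is executable, timer $0$ drops to $1$ and there is no further test. Timer $i$ then reaches zero $2+\delta_i(e_{j+1})$ steps after timer $i$ of cell $j$, which proves the claim for $j+1$.

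If the whole path is a run, cell $\ell$ therefore reaches $(e,0,\dots,0)$. Otherwise the cell of the first non-executable edge becomes $\bot$ without firing, and none of the cells from there to $\ell$ fires.
\end{proof}

\begin{theorem}[{\cite[Theorem 5]{OT}}]
\label{thm:reach}
The problem $\CYREACH{G}$ is undecidable for some one-dimensional freezing CA $G$. One can take $G$ one-way.
\end{theorem}

\begin{proof}
Let $u_n$ spell $g\,d^{\,n}f$ on cells $-n-1,\dots,0$, with $\bot$ on cells $1,\dots,n+1$. Let $v$ be the single state $(f,0,\dots,0)$ at cell $0$. By Lemma~\ref{lem:timers}, some configuration of $[u_n]$ reaches $[v]$ if and only if some run ends with $g\,d^{\,n}f$. By~\eqref{eq:run}, this is a many-one reduction of the halting set to $\CYREACH{G}$.
\end{proof}

\section{Recap of Results}
\label{sec:recap}

The table compares the two constructions given here with those of~\cite{OT}. Part of the original freezing rule also serves a further result, on the maximal number of changes, which we have not considered.

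\begin{center}
\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{p{3.5cm}|p{5.2cm}|p{5.2cm}}
 & Ollinger and Theyssier & This paper\\ \hline
\multicolumn{3}{l}{\emph{Uncomputable limit of a convergent CA (Theorem~\ref{thm:main})}}\\ \hline
Automaton & four layers and an error state & $25$ states, from a $3\times5$ table\\
Uncomputability & simulation of all machines, with unary addressing & unmatched brackets\\
Convergence & consistency checks and case analyses over eight head modes & finitely many tokens between two gates\\ \hline
\multicolumn{3}{l}{\emph{Undecidable reachability for a freezing CA (Theorem~\ref{thm:reach})}}\\ \hline
Automaton & twelve cases, two-way & three rules, one-way\\
Method & run the machine and send a halting signal back & check a run that ends at the origin\\ \hline
\end{tabular}
\end{center}

\end{document}
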